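\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ISi}{\mathsf{I}\Sigma}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\imp}{\rightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The first-order theory of the honest degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on the natural numbers is \emph{honest} if it is nondecreasing, majorizes $2^x$ and has an elementary graph. Under relative elementary computability the honest functions form a distributive lattice, the honest elementary degrees. We settle the decision problem for this lattice: its first-order theory is recursively isomorphic to true arithmetic, and so is the theory of each of its nontrivial intervals. The same holds for the honest $\alpha$-elementary degrees, and for the degrees of relative provability over any sound r.e.\ extension of $\ISi_1$ with all true $\Pi_1$-sentences added.
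We also show that the $\forall\exists$-theory of each of these lattices is decidable and is the same for all of them. This answers the two-quantifier case of a question of Shafer.
\end{abstract}

\section{Introduction}

Subrecursive degree theory compares total computable functions by the time needed to compute them. Its basic objects are the \emph{honest} functions, that is, the nondecreasing functions $f$ with $f(x)\geq 2^x$ whose graph is Kalm\'ar elementary. Identifying two honest functions when each is elementary in the other, one obtains the structure $\cH$ of \emph{honest elementary degrees}. It goes back to Meyer and Ritchie~\cite{MR} and Machtey~\cite{Mac74,Mac75}, and was studied further by Kristiansen and his coauthors (see~\cite{KLSW,KSW}). It is a dense distributive lattice with a least element.

Two families of related lattices come from proof theory. Allowing a function to be iterated along the ordinals below $\alpha$ gives the \emph{honest $\alpha$-elementary degrees} $\cH_\alpha$ of Kristiansen, Schlage-Puchta and Weiermann~\cite{KSW}; here $\cH_\omega=\cH$. Ordering total algorithms by $T$-provable implication between their totality statements gives the \emph{degrees of relative provability} $\cP_T$ of Cai~\cite{Cai} (see also~\cite{ACDLM}). The two approaches meet for the theories $T^+$ obtained by adding to $T$ all true $\Pi_1$-sentences: Kristiansen~\cite{Kri12} proved that $\cP_{\PA^+}$ is isomorphic to $\cH_{\varepsilon_0}$.

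Much of the work on these lattices concerns single first-order statements, such as density, the existence of minimal pairs, or cupping and capping properties, and each statement has needed its own construction. For instance, the question whether every nonzero degree cups to every larger degree was posed in~\cite{KSW} and answered by Shafer~\cite{Sha}. To our knowledge it has remained unknown whether $\cH$, or any of the lattices $\cH_\alpha$ and $\cP_{T^+}$, has a decidable theory. Shafer~\cite[Section~4]{Sha} also asks whether the lattices $\cH_\alpha$ are elementarily equivalent to one another, and likewise for the lattices $\cP_{T^+}$.

Such decision problems have been solved for some neighbouring structures. Nies~\cite{Nies} interpreted true arithmetic in the lattice of r.e.\ ideals of any effectively dense Boolean algebra and, continuing work with Downey~\cite{DN}, applied this to certain initial segments of the subrecursive degrees of \emph{sets}. Shavrukov~\cite{Shav} used effectively inseparable Boolean algebras to show that the lattices of $\Sigma_n$-sentences modulo an r.e.\ theory have nonarithmetical theories. Lindstr\"om and Shavrukov~\cite{LS} gave a decision procedure for the $\forall\exists$-theory of the lattice of $\Sigma_1$-sentences modulo $\PA$. These results do not apply to honest degrees, which are rates of growth, or to the theories $T^+$, which are not r.e.

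We prove that the theory of each of the lattices $\cH_\alpha$ and $\cP_{T^+}$, and of each nontrivial interval in them, is recursively isomorphic to true arithmetic (Theorem~\ref{th:arith}). On the other hand, the truth of an $\forall\exists$-sentence in any of these lattices can be read off from finitely many finite trees, and the answer does not depend on the lattice (Theorem~\ref{th:ae}). Thus Shafer's question has a positive answer for $\forall\exists$-sentences. We do not settle it for arbitrary sentences, and we do not determine the least quantifier level at which undecidability begins.

The proof of the first theorem follows the plan of~\cite{DN,Nies,Shav}: ideals of complemented elements are coded by single elements, and Nies's theorem is applied. The second theorem is the counterpart of the result of~\cite{LS}. Both proofs need analogues of the classical constructions of Rosser sentences and partially conservative sentences~\cite{Gua,Lin}. The difficulty lies in the elementary case. A construction that follows infinitely many $\Sigma_2$-conditions revises its guesses unboundedly often, whereas a finite iterate of a function absorbs only a bounded number of revisions. We therefore cut the natural numbers into consecutive windows and let the conditions take turns on a fixed schedule, in which each condition recurs with its own constant period.

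Section~2 isolates four properties shared by all the lattices under consideration and states the theorem of Nies.
Section~3 introduces windows and contains the constructions on which the rest depends.
In Section~4 we study the Boolean algebra of complemented elements of an interval, and in Section~5 we interpret true arithmetic.
Section~6 deals with embeddings of the lattices associated with finite trees.
The decision procedure for $\forall\exists$-sentences is given in Section~7.

\section{Preliminaries}

It is convenient to admit the running times of partial algorithms. A \emph{clock} is a nondecreasing function $f\colon\nat\to\nat\cup\{\infty\}$ such that $f(x)\geq 2^x$ and the relation $f(x)\leq y$ on $\nat^2$ is elementary. The honest functions are exactly the clocks with finite values. We put $f(\infty)=\infty$ and denote by $f^k$ the $k$th iterate of $f$.

We write $f\sqsubseteq g$ if $f\leq g^k$ pointwise for some $k\geq 1$. This is a preorder. It suffices to have $f(x)\leq g^k(x)$ for all large $x$. Indeed, if $g$ takes the value $\infty$, then some iterate of $g$ is identically $\infty$. Otherwise $f$ has finite values, and the exceptions disappear when $k$ is increased.

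Let $f_e(x)$ be the least $y\geq 2^x$ such that the $e$th Turing machine halts within $y$ steps on each input $z\leq x$, and $\infty$ if there is no such $y$. The relation $f_e(x)\leq y$ is elementary in $e,x,y$. The clock $f_e$ is honest if and only if the $e$th machine is total.

\begin{lemma}\label{lm:index}
Let $g_n$, $n\in\nat$, be clocks such that the relation $g_n(x)\leq y$ is elementary in $n,x,y$. Then there is a computable function $s$ with $g_n\sqsubseteq f_{s(n)}\sqsubseteq g_n$ for all $n$.
\end{lemma}
\begin{proof}
On input $x$ the machine $s(n)$ tests $y=0,1,2,\dots$ until it finds that $g_n(x)\leq y$. Its running time is at least $g_n(x)$ and is bounded by an elementary function of $n$, $x$ and $g_n(x)$. For fixed $n$ this bound is majorized by an iterate of $g_n$, because $g_n(z)\geq 2^z$.
\end{proof}

We call a preorder $\preceq$ on clocks \emph{admissible} if it has the following properties.
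\begin{itemize}
\item[(A1)] If $f\sqsubseteq g$, then $f\preceq g$.
\item[(A2)] The quotient order is a distributive lattice, with meet and join induced by $\min$ and $\max$.
\item[(A3)] If $f\preceq g$ and $g$ is honest, then $f$ is honest.
\item[(A4)] The set $\{(d,e)\mid f_d\preceq f_e\}$ is $\Sigma^0_2$.
\end{itemize}
The equivalence class of $f$ is its \emph{degree} $\deg f$. The degrees of honest functions form a lattice $L$ with least element $0=\deg 2^x$, and we call such an $L$ an \emph{admissible lattice}. By (A1) and (A3) the remaining clocks make up one further degree $\top$, lying above all of $L$. We write $L^\top=L\cup\{\top\}$.

An \emph{index} of a degree is a number $e$ such that $f_e$ belongs to it. By Lemma~\ref{lm:index} every degree has an index, and $\wedge$ and $\vee$ are computable on indices. Hence any equation or inequality $\leq$ between lattice terms is a $\Sigma^0_2$-condition on indices. Writing a $\Sigma^0_2$-condition as $\exists w\,C(w)$ with $C$ in $\Pi^0_1$, we call a number $w$ satisfying $C$ a \emph{witness} for it.

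From now on $\alpha$ denotes an ordinal $\omega^\gamma\leq\varepsilon_0$ with $\gamma>0$, and $T$ denotes a sound r.e.\ extension of $\ISi_1$ in the language of arithmetic.

\begin{proposition}\label{pr:examples}
The lattices $\cH_\alpha$ and $\cP_{T^+}$ are admissible.
\end{proposition}
\begin{proof}
For $\cH_\alpha$ we use two results of~\cite{KSW} (see also~\cite[Section~4]{Sha}). Firstly, $\cH_\alpha$ is a distributive lattice under $\min$ and $\max$. Secondly, by the growth theorem, an honest $f$ is $\alpha$-elementary in an honest $g$ if and only if $f\leq g_\beta$ for some $\beta<\alpha$. Here $g_\beta$ is the $\beta$th transfinite iterate of $g$. It is computable uniformly in $\beta$ and $g$, and the functions $g_\beta$ with $\beta<\omega$ are cofinal among the $g^k$.

Extend the preorder by placing all clocks that are not honest into a new greatest degree. Conditions (A1)--(A3) are then immediate. Further, $f_d\preceq f_e$ holds if and only if either $f_e$ takes the value $\infty$, or there is a $\beta<\alpha$ such that $f_d(x)\leq y$ whenever the computation of $(f_e)_\beta(x)$ terminates with output $y$. This gives (A4).

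For $\cP_{T^+}$ let $\tot(f)$ be the sentence $\forall x\,\exists y\,(f(x)\leq y)$, and let $f\preceq g$ mean $T^+\vdash\tot(g)\imp\tot(f)$. If $f\leq g^k$, then
$$
\forall x,y_1,\dots,y_k\,\bigl(g(x)\leq y_1\wedge g(y_1)\leq y_2\wedge\dots\wedge g(y_{k-1})\leq y_k\imp f(x)\leq y_k\bigr)
$$
is a true $\Pi_1$-sentence, whence $f\preceq g$. This proves (A1) and shows that the choice of elementary definitions of the clocks does not matter. Monotonicity of a clock is also a true $\Pi_1$-sentence. So $T^+$ proves that $\tot(\min(f,g))$ is equivalent to $\tot(f)\vee\tot(g)$, and $\tot(\max(f,g))$ to $\tot(f)\wedge\tot(g)$, which gives (A2). Condition (A3) follows from the soundness of $T$, and (A4) holds since provability in $T^+$ is $\Sigma^0_2$. Finally, in $\ISi_1$ the sentence $\tot(f_e)$ is equivalent to the totality of the $e$th machine. Hence the resulting lattice is $\cP_{T^+}$.
\end{proof}

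In what follows $L$ is an arbitrary admissible lattice.

\begin{lemma}\label{lm:notop}
$L$ has no greatest element.
\end{lemma}
\begin{proof}
If $\deg f_d$ were the greatest element, then the $e$th machine would be total if and only if $f_e\preceq f_d$. But the set of indices of total machines is not $\Sigma^0_2$.
\end{proof}

Let $A_n$ be the complement of the $n$th r.e.\ set. When $n$ is understood, we say that $v$ is \emph{alive at stage $s$} if $v$ is not enumerated into that r.e.\ set within $s$ steps. This relation is elementary in $n,v,s$. By the recursion theorem, from an index of a $\Pi^0_1$-relation $C(n,v)$ one can compute an $n$ such that $A_n=\{v\mid C(n,v)\}$. We fix an elementary bijection between $\nat$ and $\nat^3$ and write $e=\la (e)_0,(e)_1,(e)_2\ra$.

A \emph{$\Sigma^0_2$ Boolean algebra} is a Boolean algebra $B$ with a numbering of its elements in which the operations are computable and the order is $\Sigma^0_2$. We call it \emph{effectively dense} if there is a computable function on numbers that takes each $u\neq 0$ to an element strictly between $0$ and $u$. An ideal is $\Sigma^0_2$ if the set of numbers of its elements is. The $\Sigma^0_2$ ideals, including $B$ itself, form a lattice $\cI(B)$ under inclusion. We use the main theorem of~\cite{Nies} in its relativization to $\emptyset'$, the form in which it is applied there to subrecursive degrees of sets.

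\begin{theorem*}[Nies]
If $B$ is a nontrivial effectively dense $\Sigma^0_2$ Boolean algebra, then $\Th(\nat,+,\times)$ is many-one reducible to $\Th(\cI(B))$.
\end{theorem*}

\section{Windows}

In this section we describe a way of building degrees and derive three lemmas from it. All later constructions are applications of these lemmas.

Let $E(i,x,y)$ be an elementary relation. Put $t_0=0$, and let $t_{i+1}$ be the least $y>t_i$ such that $E(i,t_i,y)$. If there is no such $y$, or if $t_i=\infty$, put $t_{i+1}=\infty$. The interval $[t_i,t_{i+1})$ is the \emph{$i$th window}. For an elementary set $W\subseteq\nat$ define
$$
g_W(x)=\begin{cases}\max(2^x,t_{i+1}), & \text{if $t_i\leq x<t_{i+1}$ for some $i\in W$,}\\ 2^x, & \text{otherwise.}\end{cases}
$$
This function is nondecreasing, since $x\geq t_{i+1}$ implies $2^x\geq t_{i+1}$. The value $\min(t_i,y+1)$ is obtained by bounded recursion on $i$, so the relation $g_W(x)\leq y$ is elementary. Thus $g_W$ is a clock, and we denote its degree by $[W]$. If $E$ and $W$ depend elementarily on a parameter $n$, then by Lemma~\ref{lm:index} an index of $[W]$ is computable from $n$.

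\begin{lemma}\label{lm:windows}
Let $V,W$ be elementary sets and let $f$ be a clock.
\begin{itemize}
\item[(i)] $[\varnothing]=0$, $[V\cup W]=[V]\vee[W]$ and $[V\cap W]=[V]\wedge[W]$.
\item[(ii)] Suppose $t_{i+1}\leq f(t_i)$ for all $i\in W$, apart from finitely many $i$ with $t_{i+1}<\infty$. Then $[W]\leq\deg f$.
\item[(iii)] Suppose $t_{i+1}\geq f(t_i)$ for all $i$ in some infinite arithmetic progression. Then $\deg f\leq[\nat]$.
\end{itemize}
\end{lemma}
\begin{proof}
The identities in (i) hold pointwise for the functions $g_W$. In (ii), the monotonicity of $f$ gives $g_W(x)\leq f(x)$ for all $x$ outside finitely many finite windows.

For (iii) put $g=g_\nat$. If some window is infinite, then $[\nat]=\top$. Otherwise let $N$ be the difference of the progression, and let $x\in[t_i,t_{i+1})$ with $i$ large. There is a $j$ with $i<j\leq i+N$ and $t_{j+1}\geq f(t_j)\geq f(x)$. By induction on $m$ we have $g^m(x)\geq t_{i+m}$. Hence $f(x)\leq g^{N+1}(x)$, and so $f\sqsubseteq g$.
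\end{proof}

By (ii), if all windows are finite, then $[W]=0$ for every finite $W$. We call two degrees \emph{disjoint} if their meet is $0$. Our first application is the reduction property.

\begin{lemma}\label{lm:reduction}
For all $x_1,\dots,x_k\in L$ there are pairwise disjoint $x'_1\leq x_1,\dots,x'_k\leq x_k$ such that $x'_1\vee\dots\vee x'_k=x_1\vee\dots\vee x_k$.
\end{lemma}
\begin{proof}
Choose $h_j\in x_j$ and let $V_j$ be the residue class of $j$ modulo $k$. Put $t_{i+1}=h_j(t_i)$ for $i\in V_j$, and $x'_j=[V_j]$. By Lemma~\ref{lm:windows} the $x'_j$ are pairwise disjoint, their join is $[\nat]$, and $x'_j\leq x_j\leq[\nat]$.
\end{proof}

The next lemma provides an analogue of Rosser sentences.

\begin{lemma}\label{lm:rosser}
Let $b\in L$. There are degrees $r_n,r'_n$, with indices computable from $n$, such that $r_n\wedge r'_n=0$, $r_n\vee r'_n=b$ and the following holds. From indices of $\Sigma^0_2$-sets $X,Y\subseteq\nat$ one can compute an $n$ for which one of the following cases occurs:
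\begin{itemize}
\item[(i)] $n\notin X\cup Y$;
\item[(ii)] $n\in X$, $r_n=b$ and $r'_n=0$;
\item[(iii)] $n\in Y$, $r_n=0$ and $r'_n=b$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $h\in b$ and put $t_{i+1}=h(t_i)$. All windows are finite and $[\nat]=b$. Let $v(n,i)$ be the least $v<i$ that is alive at stage $i$ with respect to $A_n$, or $i$ if there is none. Put
$$
V_n=\{i\mid v(n,i)\text{ is even}\},\qquad r_n=[V_n],\qquad r'_n=[\nat\setminus V_n].
$$
Given $X$ and $Y$, use the recursion theorem to find an $n$ such that $2w\in A_n$ if and only if $w$ is a witness for $n\in X$, and $2w+1\in A_n$ if and only if $w$ is a witness for $n\in Y$.

If $A_n$ is empty, we have (i). Otherwise $v(n,i)=\min A_n$ for all large $i$. If $\min A_n$ is even, then $n\in X$ and $V_n$ is cofinite, which gives (ii). If it is odd, then $n\in Y$ and $V_n$ is finite, which gives (iii).
\end{proof}

The third lemma produces a substitute for an infinite join, in which each term is restricted by finitely many conditions of higher priority. Let $W_e$ be the set of all $i$ such that $2^e$ is the largest power of $2$ dividing $i+1$. These sets partition $\nat$ into infinite arithmetic progressions. Put $z_e=\deg f_{(e)_0}$.

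\begin{lemma}\label{lm:join}
Let $c\in L^\top$. There is a system of windows, depending elementarily on a parameter $n$, with the following properties, where $P=\{e\mid 2e\in A_n\}$ and $Q=\{k\mid 2k+1\in A_n\}$.
\begin{itemize}
\item[(i)] $[\nat]\leq c$. If $[\nat]=\top$, then $[W_e]=\top$ for some $e$.
\item[(ii)] $[W_e]\leq z_e$ for $e\in P$, and $[W_e]=0$ for $e\notin P$.
\item[(iii)] If $k\in Q$, then $[\nat]\leq z_k\vee[W_0]\vee\dots\vee[W_k]$.
\item[(iv)] If $e\in P$, then $c\wedge z_e\wedge\bigwedge\{z_k\mid k\in Q,\ k<e\}\leq[\nat]$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $h\in c$. For $i\in W_e$ let $t_{i+1}$ be the least $y>t_i$ satisfying at least one of the following conditions:
\begin{itemize}
\item $2e$ is not alive at stage $y$;
\item $h(t_i)\leq y$ or $f_{(e)_0}(t_i)\leq y$;
\item $f_{(k)_0}(t_i)\leq y$ for some $k<e$ such that $2k+1$ is alive at stage $i$.
\end{itemize}
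We verify the four properties by Lemma~\ref{lm:windows}.

(i) We always have $t_{i+1}\leq h(t_i)$. If $[\nat]=\top$, then some window is infinite, and its number belongs to some $W_e$.

(ii) For $i\in W_e$ we have $t_{i+1}\leq f_{(e)_0}(t_i)$. If $e\notin P$, then $2e$ is not alive from some stage $s$ on, so $t_{i+1}\leq\max(s,t_i+1)$ for all $i\in W_e$. Hence Lemma~\ref{lm:windows}(ii) applies to $W_e$ and the clock $2^x$.

(iii) If $k\in Q$, then $t_{i+1}\leq f_{(k)_0}(t_i)$ for all $i\notin W_0\cup\dots\cup W_k$.

(iv) Let $e\in P$. The first condition never holds for $i\in W_e$. For large $i$, the numbers $k<e$ with $2k+1$ alive at stage $i$ are exactly those in $Q$. Thus $t_{i+1}=f(t_i)$ for all large $i\in W_e$, where $f$ is the minimum of $h$, $f_{(e)_0}$ and the clocks $f_{(k)_0}$ with $k\in Q$, $k<e$.
\end{proof}

By the recursion theorem, in Lemma~\ref{lm:join} we may take for $P$ and $Q$ any $\Pi^0_1$-sets whose definitions refer to $n$. In particular, they may refer to indices of the resulting degrees $[W]$ for finitely many fixed elementary sets $W$. Suppose a set $D$ of degrees has a $\Sigma^0_2$ set of indices. Taking for $P$ the set of all $e$ such that $(e)_2$ is a witness for $z_e\in D$, we get $\{z_e\mid e\in P\}=D$. The same applies to $Q$.

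\section{Complemented degrees}

Fix $a<b$ in $L$. The elements of the interval $[a,b]$ that have a complement in it form a Boolean algebra $B(a,b)$, with bottom $a$ and top $b$. The complement of $u$ is denoted $\bar u$. Our aim here is to show that, as a numbered structure, this algebra depends neither on the interval nor on $L$.

With $r_n,r'_n$ as in Lemma~\ref{lm:rosser}, put $\rho_n=a\vee r_n$. Then $\rho_n\in B(a,b)$ and $\bar\rho_n=a\vee r'_n$.

\begin{lemma}\label{lm:numbering}
$B(a,b)$ has a numbering that makes it a $\Sigma^0_2$ Boolean algebra. In this numbering an index of an element is computable from its number, and a number of $\rho_n$ is computable from $n$.
\end{lemma}
\begin{proof}
Given $v=\la d,e,w\ra$, put $x=\deg f_d$ and $y=\deg f_e$. Call $v$ good if $w$ is a witness for the statement ``$x\wedge y=a$ and $x\vee y=b$''. This is a $\Pi^0_1$-property. Apply Lemma~\ref{lm:rosser} to the sets $X=\{n\mid v\text{ is good}\}$ and $Y=\{n\mid v\text{ is not good}\}$. We obtain, effectively in $v$, a pair $(r,r')$ that equals $(b,0)$ if $v$ is good and $(0,b)$ otherwise. Put
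$$
u_v=a\vee(x\wedge r),\qquad u'_v=a\vee(y\wedge r)\vee r'.
$$
The pair $(u_v,u'_v)$ equals $(x,y)$ if $v$ is good and $(a,b)$ otherwise. So it is always a complementary pair in $[a,b]$, and every complementary pair occurs.

Number $B(a,b)$ by the Boolean terms in the generators $u_v$ and $\rho_n$. We have indices of the generators and of their complements, so by De Morgan's laws we can compute an index of the value of any term. The order is $\Sigma^0_2$ by (A4).
\end{proof}

In the next two proofs $0$ and $1$ denote the bottom and the top of the Boolean algebra in question.

\begin{lemma}\label{lm:dense}
$B(a,b)$ is effectively dense.
\end{lemma}
\begin{proof}
Given $u$, apply Lemma~\ref{lm:rosser} to $X=\{n\mid u\wedge\rho_n=0\}$ and $Y=\{n\mid u\wedge\bar\rho_n=0\}$. Each of the cases (ii) and (iii) implies $u=0$. Hence $u\neq 0$ implies $0<u\wedge\rho_n<u$.
\end{proof}

The following is the back-and-forth argument of Pour-El and Kripke~\cite{PEK}.

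\begin{lemma}\label{lm:iso}
Let $B$ and $B'$ be the algebras associated with two nontrivial intervals, possibly of different admissible lattices. There is an isomorphism between $B$ and $B'$ that is computable on numbers in both directions. In particular, $\cI(B)\cong\cI(B')$.
\end{lemma}
\begin{proof}
Say that tuples $\vec u$ in $B$ and $\vec v$ in $B'$ \emph{match} if they satisfy the same Boolean equations. The empty tuples match, since both algebras are nontrivial. By symmetry, it is enough to compute, from matching tuples $\vec u,\vec v$ and an element $u\in B$, an element $v\in B'$ such that $(\vec u,u)$ and $(\vec v,v)$ match.

Consider a cell $p=\bigwedge_i\pm u_i$, where each sign selects an element or its complement, and let $p'$ be the corresponding cell of $\vec v$. Then $p=0$ if and only if $p'=0$. Apply Lemma~\ref{lm:rosser}, on the side of $B'$, to
$$
X=\{n\mid p\wedge\bar u=0\ \text{ or }\ p'\wedge\rho_n=0\},\qquad
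Y=\{n\mid p\wedge u=0\ \text{ or }\ p'\wedge\bar\rho_n=0\}.
$$
We claim that the resulting $n$ satisfies
\begin{equation}\label{eq:match}
p\wedge u=0\iff p'\wedge\rho_n=0,\qquad\quad p\wedge\bar u=0\iff p'\wedge\bar\rho_n=0.
\end{equation}
In case (i) all four equations fail. In case (ii) we have $\rho_n=1$, and $n\in X$ means that $p\leq u$ or $p'=0$. Either way $p\leq u$. So both sides of the second equivalence hold, and the first one reduces to $p=0\iff p'=0$. Case (iii) is symmetric.

Let $v$ be the join of the elements $p'\wedge\rho_n$ over all cells $p$, each taken with its own $n$. By~\eqref{eq:match} the extended tuples have the same zero cells, so they match.
\end{proof}

\section{Interpreting true arithmetic}

We now show that quantification over $\Sigma^0_2$ ideals of $B(a,b)$ is available in the first-order theory of $[a,b]$. Together with the results of the previous section this yields Theorem~\ref{th:arith}.

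For $x\in[a,b]$ put $J_x=\{u\in B(a,b)\mid u\leq x\}$. By (A4) this is a $\Sigma^0_2$ ideal.

\begin{lemma}\label{lm:ideals}
Every $\Sigma^0_2$ ideal $J$ of $B(a,b)$ equals $J_x$ for some $x\in[a,b]$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:join} with $c=b$ and put $x=a\vee[\nat]$. Then $x\in[a,b]$. By the remarks after that lemma we can arrange that
$$
\{z_e\mid e\in P\}=J,\qquad\{z_k\mid k\in Q\}=\{\bar v\mid v\in J_x\}.
$$
Indeed, both sets of degrees have $\Sigma^0_2$ sets of indices, the second one uniformly in an index of $x$.

Assume $v\in J_x$, and choose $k\in Q$ with $z_k=\bar v$. By (ii) and (iii) of Lemma~\ref{lm:join} there is a $u\in J$ such that $x\leq\bar v\vee u$. Then
$$
v=v\wedge(\bar v\vee u)\leq a\vee u=u,
$$
whence $v\in J$.

Conversely, assume $u\in J$, and choose $e\in P$ with $z_e=u$. Let $v$ be the join in $B(a,b)$ of the elements $\bar z_k$ with $k\in Q$ and $k<e$. Each of these belongs to $J_x$, so $v\leq x$. By (iv) we have $u\wedge\bar v\leq[\nat]\leq x$. Therefore $u\leq(u\wedge\bar v)\vee v\leq x$.
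\end{proof}

\begin{theorem}\label{th:arith}
Let $L$ be an admissible lattice. The first-order theory of $L$ is recursively isomorphic to $\Th(\nat,+,\times)$. The same is true of every interval $[a,b]$ of $L$ with $a<b$.
\end{theorem}
\begin{proof}
Fix one algebra $B_0$ of the form $B(a,b)$; it exists by Lemma~\ref{lm:notop}. By Lemmas~\ref{lm:numbering} and~\ref{lm:dense} and the theorem of Nies, there is a computable map $\phi\mapsto\phi^\circ$ such that $\nat\models\phi$ if and only if $\cI(B_0)\models\phi^\circ$.

Let $[a,b]$ be any nontrivial interval. The relation $J_x\subseteq J_y$ is defined in $[a,b]$ by the formula ``every complemented element below $x$ is below $y$''. By Lemma~\ref{lm:ideals} the quotient of this preorder is isomorphic to $\cI(B(a,b))$, and hence to $\cI(B_0)$ by Lemma~\ref{lm:iso}. Translating $\phi^\circ$ along this interpretation, we obtain a sentence $\phi^*$, independent of the interval, such that
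$$
\nat\models\phi\iff[a,b]\models\phi^*.
$$
It follows that $\nat\models\phi$ if and only if $L$ satisfies the sentence ``$\phi^*$ holds in $[a,b]$ for all $a<b$''.

In the other direction, $L$ and its intervals are quotients of arithmetical preorders on arithmetical sets of indices, so their theories are many-one reducible to true arithmetic. Padding of sentences makes all the reductions one-one, and Myhill's isomorphism theorem applies.
\end{proof}

In view of Proposition~\ref{pr:examples} we obtain the following.

\begin{corollary}
The theories of $\cH$, $\cH_\alpha$ and $\cP_{T^+}$, and of all their nontrivial intervals, are recursively isomorphic to true arithmetic. In particular, none of them is decidable or has an arithmetical set of axioms.
\end{corollary}

\section{Realizations of finite trees}

We turn to the $\forall\exists$-theory. This section shows that every finite configuration in $L$ is described by a finite tree. It then shows that certain extensions of such a configuration always exist, and constructs configurations that have essentially no other extensions.

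Let $S$ be the set of prime filters of $L^\top$, ordered by inclusion. Since $L$ is closed under joins, $o=\{\top\}$ is prime, and it is the least element of $S$. We use the prime filter theorem freely: in a distributive lattice, a filter disjoint from an ideal extends to a prime filter disjoint from that ideal. In particular, $x\leq y$ holds if and only if every $p\in S$ containing $x$ contains $y$.

\begin{lemma}\label{lm:tree}
If $p,q,r\in S$ and $p,q\subseteq r$, then $p\subseteq q$ or $q\subseteq p$.
\end{lemma}
\begin{proof}
Otherwise take $x\in p\setminus q$ and $y\in q\setminus p$. These belong to $L$, so Lemma~\ref{lm:reduction} gives disjoint $x'\leq x$ and $y'\leq y$ with $x'\vee y'=x\vee y$. Since $x'\vee y'\in p$ and $y'\notin p$, we have $x'\in p$. Similarly $y'\in q$. Hence $0\in r$, a contradiction.
\end{proof}

A \emph{tree} is a finite partial order $R$ with a least element $\epsilon$, in which the predecessors of each node form a chain. We denote by $U(R)$ the lattice of upward closed subsets of $R$ that do not contain $\epsilon$.

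An \emph{$R$-family} is a family of degrees $(c_i)_{i\in R}$ such that
\begin{itemize}
\item $c_\epsilon=\top$, and $c_i\in L$ for $i\neq\epsilon$;
\item $c_j\leq c_i$ if $i\leq j$;
\item $c_i\wedge c_j=0$ if $i$ and $j$ are incomparable.
\end{itemize}
For $p\in S$ the nodes $i$ with $c_i\in p$ form a downward closed chain. Its greatest element $\chi(p)$ is called the \emph{colour} of $p$. Put $d_i=\bigvee_{j>i}c_j$. Then $\chi(p)=i$ means that $c_i\in p$ and $d_i\notin p$.

For $V\in U(R)$ put $c(V)=\bigvee_{i\in V}c_i$, so that
\begin{equation}\label{eq:colour}
c(V)\in p\iff\chi(p)\in V.
\end{equation}
The family is a \emph{realization} of $R$ if every node is the colour of some $p\in S$. In this case~\eqref{eq:colour} shows that $V\mapsto c(V)$ is an embedding of $U(R)$ into $L$ preserving $0$, $\wedge$ and $\vee$.

Let $R_k$ be the tree of all sequences of distinct elements of $\{1,\dots,k\}$, ordered by extension. A \emph{$k$-tree} is a subset $R\subseteq R_k$ containing the empty sequence, with the induced order. For a $k$-tree $R$ and $1\leq j\leq k$, let $V_j\in U(R)$ be the set of sequences in $R$ in which $j$ occurs.

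\begin{lemma}\label{lm:unravel}
For all $x_1,\dots,x_k\in L$ there are a $k$-tree $R$ and a realization of $R$ such that $x_j=c(V_j)$ for all $j$.
\end{lemma}
\begin{proof}
We define an $R_k$-family by recursion, starting with $c_\epsilon=\top$. Given $c_\sigma$, apply Lemma~\ref{lm:reduction} to the degrees $c_\sigma\wedge x_j$ with $j$ not in $\sigma$, and call the resulting degrees $c_{\sigma j}$.

Let $\chi(p)=\sigma$. If $j$ occurs in $\sigma$, then $c_\sigma\leq x_j$, so $x_j\in p$. If $j$ does not occur in $\sigma$, then $c_\sigma\wedge x_j\leq d_\sigma$, so $x_j\notin p$. Now let $R=\chi(S)$. This set contains $\epsilon=\chi(o)$. Restricting the family to $R$ does not change the colours, so we get a realization of $R$, and $x_j=c(V_j)$ by~\eqref{eq:colour}.
\end{proof}

For a tree $R$ let $R^{(n)}$ be the set $R\times\{0,\dots,n\}$, ordered as follows:
$$
(i,s)\leq(j,t)\iff(i,s)=(\epsilon,0),\ \text{ or }\ s=t\text{ and }i\leq j.
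$$
Thus $R^{(n)}$ is the tree obtained by attaching $n$ further copies of $R$ above the root of $R$. For $V\in U(R)$ we put $V^{(n)}=V\times\{0,\dots,n\}$, which belongs to $U(R^{(n)})$.

\begin{lemma}\label{lm:copies}
For every realization $(c_i)$ of $R$ and every $n$ there is a realization $(c'_{i,s})$ of $R^{(n)}$ such that $c'(V^{(n)})=c(V)$ for all $V\in U(R)$.
\end{lemma}
\begin{proof}
Call $b\in L$ \emph{large} if it belongs to a prime filter of every colour, that is, if $b\wedge c_i\nleq d_i$ for all $i\in R$. Every large $b$ is the join of two disjoint large degrees. To see this, apply Lemma~\ref{lm:rosser} to
$$
X=\{m\mid\exists i\in R\ \, r_m\wedge c_i\leq d_i\},\qquad Y=\{m\mid\exists i\in R\ \, r'_m\wedge c_i\leq d_i\}.
$$
Cases (ii) and (iii) contradict the largeness of $b$. So case (i) occurs, and $r_m$ and $r'_m$ are large.

By Lemma~\ref{lm:notop} there is a $b\in L$ with $b>d_\epsilon$. It is large, because $b\nleq d_\epsilon$ and $b\wedge c_i=c_i$ for $i\neq\epsilon$. Splitting repeatedly, we write $b$ as the join of pairwise disjoint large degrees $b_0,\dots,b_n$. Put $c'_{\epsilon,0}=\top$, and $c'_{i,s}=c_i\wedge b_s$ for all other nodes.

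This is an $R^{(n)}$-family. If $b_s\in p$, the new colour of $p$ is $(\chi(p),s)$. If $b\notin p$, then $\chi(p)=\epsilon$ and the new colour is $(\epsilon,0)$. All new colours occur, since each $b_s$ is large. The first coordinate of the new colour is always the old colour, so $c'(V^{(n)})=c(V)$ by~\eqref{eq:colour}.
\end{proof}

The next lemma is an analogue of Solovay's doubly conservative sentences (see~\cite{Gua,Lin}).

\begin{lemma}\label{lm:conservative}
Let $c\in L^\top$ and $m\geq 1$. There are pairwise disjoint $c_0,\dots,c_{m-1}\in L$, with join $d\leq c$, such that for all $x,y\in L^\top$ and $j<m$:
\begin{itemize}
\item[(i)] if $x\wedge c_j=0$, then $x\wedge c\leq d$;
\item[(ii)] if $c\leq y\vee d$, then $c\leq y$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $j(e)$ be the remainder of $(e)_1$ modulo $m$. Apply Lemma~\ref{lm:join} to $c$ and put
$$
c_j=\Bigl[\,\bigcup\{W_e\mid j(e)=j\}\Bigr].
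$$
These degrees are pairwise disjoint, and their join is $d=[\nat]\leq c$. By the recursion theorem we can arrange that
\begin{align*}
P&=\{e\mid (e)_2\text{ is a witness for }z_e\wedge c_{j(e)}=0\},\\
Q&=\{k\mid (k)_2\text{ is a witness for }c\leq z_k\vee d\}.
\end{align*}

We first note that $[W_e]=0$ for every $e$. For $e\notin P$ this is part of Lemma~\ref{lm:join}(ii), and for $e\in P$ we have $[W_e]\leq z_e\wedge c_{j(e)}=0$. By Lemma~\ref{lm:join}(i) it follows that $d\neq\top$, so all $c_j$ belong to $L$.

Assume $c\leq y\vee d$. Then $y=z_k$ for some $k\in Q$. Lemma~\ref{lm:join}(iii) gives $d\leq y$, whence $c\leq y$. This proves (ii), and it shows that $c\leq z_k$ for all $k\in Q$.

Assume $x\wedge c_j=0$. Then $x=z_e$ for some $e\in P$. Since $c\leq z_k$ for all $k\in Q$, Lemma~\ref{lm:join}(iv) reduces to $c\wedge x\leq d$.
\end{proof}

A \emph{section} of an $R$-family is an order preserving map $s\colon R\to S$ such that $\chi(s(i))=i$ for all $i$. It \emph{passes through} $p$ if $s(\chi(p))=p$.

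\begin{lemma}\label{lm:sections}
Every tree $R$ has a realization such that through every $p\in S$ there passes a section.
\end{lemma}
\begin{proof}
Start with $c_\epsilon=\top$. If $c_i$ is defined and $i$ has $m\geq 1$ immediate successors, apply Lemma~\ref{lm:conservative} to $c_i$ and assign the resulting degrees to these successors. We obtain an $R$-family, and the join of the degrees assigned to the immediate successors of $i$ is $d_i$. We establish two facts about it.
\begin{itemize}
\item[(a)] If $c_i\in p$, then there is a $q\subseteq p$ in $S$ with $\chi(q)=i$.
\item[(b)] If $\chi(p)=i$ and $j$ is an immediate successor of $i$, then there is a $q\supseteq p$ in $S$ with $\chi(q)=j$.
\end{itemize}

(a) If $i$ is a leaf, take $q=p$. Otherwise consider the ideal generated by $d_i$ and the prime ideal $L^\top\setminus p$. If it contained $c_i$, we would have $c_i\leq y\vee d_i$ for some $y\notin p$. By Lemma~\ref{lm:conservative}(ii) this gives $c_i\leq y$, contradicting $c_i\in p$. Hence some prime filter $q$ contains $c_i$ and is disjoint from this ideal. Then $q\subseteq p$ and $\chi(q)=i$.

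(b) If $x\wedge c_j=0$ for some $x\in p$, then $x\wedge c_i\leq d_i$ by Lemma~\ref{lm:conservative}(i). This yields $d_i\in p$, which is impossible. So $p\cup\{c_j\}$ is contained in some $r\in S$. By (a) there is a $q\subseteq r$ of colour $j$. By Lemma~\ref{lm:tree} the filters $p$ and $q$ are comparable, and since $c_j\in q\setminus p$, we have $p\subseteq q$.

Now let $p\in S$ and put $s(\chi(p))=p$. Use (a) to define $s$ on the predecessors of $\chi(p)$, descending one node at a time. Then use (b) to define $s$ on the remaining nodes, ascending one node at a time. The result is a section through $p$. The existence of a section shows that all colours occur, so the family is a realization.
\end{proof}

\section{The $\forall\exists$-theory}

The results of Section~6 combine into a decision procedure. We use the language $\{0,\leq,\wedge,\vee\}$.

\begin{theorem}\label{th:ae}
Let $L$ be an admissible lattice, let $\theta(x_1,\dots,x_k,y_1,\dots,y_l)$ be a quantifier-free formula, and let $n=2^{k+l}$. Then $L\models\forall\vec x\,\exists\vec y\;\theta(\vec x,\vec y)$ if and only if for every $k$-tree $R$
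\begin{equation}\label{eq:criterion}
U(R^{(n)})\models\exists\vec y\;\theta\bigl(V_1^{(n)},\dots,V_k^{(n)},\vec y\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Assume that~\eqref{eq:criterion} holds for all $k$-trees, and let $x_1,\dots,x_k\in L$. By Lemmas~\ref{lm:unravel} and~\ref{lm:copies} there are a $k$-tree $R$ and an embedding of $U(R^{(n)})$ into $L$ that takes $V_j^{(n)}$ to $x_j$ for each $j$. Existential formulas are preserved by embeddings, so $L\models\exists\vec y\;\theta(\vec x,\vec y)$.

Conversely, assume $L\models\forall\vec x\,\exists\vec y\;\theta$, and let $R$ be a $k$-tree. Take the realization of $R$ given by Lemma~\ref{lm:sections}, put $x_j=c(V_j)$, and choose $\vec y$ in $L$ satisfying $\theta(\vec x,\vec y)$. Let $K$ be the sublattice generated by $0$, $\vec x$ and $\vec y$.

For $p\in S$ the set $p\cap K$ is determined by which of the $k+l$ degrees $\vec x,\vec y$ belong to $p$. So there are at most $n$ such sets. Choose $p_0=o$ and $p_1,\dots,p_n\in S$ so that each of these sets is of the form $p_t\cap K$. Let $s_t$ be a section through $p_t$. Since $s_0(\epsilon)=o$ is the least element of $S$, the map $(i,t)\mapsto s_t(i)$ from $R^{(n)}$ to $S$ preserves the order. Hence
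$$
F(z)=\{(i,t)\mid z\in s_t(i)\}
$$
is upward closed for every $z\in L$, and it does not contain $(\epsilon,0)$. As the $s_t(i)$ are prime filters, $F\colon L\to U(R^{(n)})$ is a homomorphism. By~\eqref{eq:colour} we have $F(x_j)=V_j^{(n)}$.

It remains to see that $F$ is an embedding on $K$. If $z,z'\in K$ and $z\nleq z'$, then some prime filter contains $z$ and omits $z'$, and therefore some $p_t$ does so. Thus $(\chi(p_t),t)\in F(z)\setminus F(z')$. Consequently $F(y_1),\dots,F(y_l)$ witness~\eqref{eq:criterion}.
\end{proof}

Condition~\eqref{eq:criterion} concerns finitely many explicitly given finite lattices and makes no reference to $L$. This gives the following.

\begin{corollary}
All admissible lattices have the same $\forall\exists$-theory, and this theory is decidable. In particular, the lattices $\cH$, $\cH_\alpha$ and $\cP_{T^+}$ all satisfy the same $\forall\exists$-sentences.
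\end{corollary}

To illustrate the procedure, consider the cupping question of~\cite{KSW}, which asks whether
$$
\forall x_1,x_2\,\exists y\,\bigl(0<x_1<x_2\imp(y<x_2\text{ and }x_1\vee y=x_2)\bigr)
$$
holds in $\cH$. Take the $2$-tree $R=\{\epsilon,(2),(2,1)\}$, for which $\varnothing\subsetneq V_1\subsetneq V_2$. An upward closed set $Y$ with $V_1^{(n)}\cup Y=V_2^{(n)}$ must contain every copy of the node $(2)$. Hence it contains every copy of $(2,1)$ and equals $V_2^{(n)}$. So the sentence fails in every admissible lattice, in agreement with Shafer's theorem~\cite{Sha}.

\end{document}
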